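\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\df}[1]{{\normalfont\scshape #1}}
\newcommand{\Statement}[2]{\paragraph{#1:}{\em #2}\par\medskip}

\title{Closed discrete constant mean curvature nets\\ of every genus $g\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discrete isothermic net has constant mean curvature if one of its
Christoffel transforms lies at constant distance from it. We prove that
closed immersed nets of this kind exist in Euclidean 3-space in every genus
$g\geq2$, and that they can be chosen to converge to smooth closed surfaces of
constant mean curvature. This follows from an approximation theorem for
nondegenerate surfaces generated by reflections, which holds across umbilics
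and closes all periods exactly. The smooth surfaces to which we apply it are
constructed as well. They consist of two spheres joined by $g+1$ parallel
Delaunay tubes.
\end{abstract}

\section{Introduction}
Among the discrete isothermic nets of Bobenko and Pinkall \cite{BP1},
Hertrich-Jeromin, Hoffmann and Pinkall \cite{HHP} singled out the nets of
constant mean curvature (cmc): those with a Christoffel transform at constant
distance, which is then a Darboux transform too. The algebraic side of the
smooth theory carries over to these nets. There are Lax pairs and loop group
constructions \cite{BP2,Ho,PW}, and there is an extension to space forms
\cite{BHRS}.

The best known results on smooth cmc surfaces, however, are global. Wente
\cite{We} found immersed cmc tori, and Kapouleas found closed cmc surfaces of
every genus $g\geq3$ \cite{Ka1} and later of genus two \cite{Ka2}. On the
discrete side there are cmc cylinders and isothermic tori \cite{CLO,LPR},
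and periodic cmc surfaces have been computed for a different discretization
\cite{BHS}. B\"ucking and Matthes \cite{BM} proved that discrete isothermic
nets converge to smooth surfaces locally, for real analytic data and on a
regular grid. To our knowledge, no closed immersed discrete cmc net of genus
greater than one has been known. Such a net must have irregular vertices,
which play the part of umbilics, and its periods must vanish exactly.

We prove the discrete version of Kapouleas' theorems, together with
convergence.

\Statement{Main Theorem}{For every $g\geq2$ there are closed immersed discrete
nets of constant mean curvature $1$ and genus $g$ in $\R^3$. More precisely,
there are infinitely many noncongruent smooth closed immersed surfaces of
constant mean curvature $1$ and genus $g$, each of which is a limit of such
nets. The vertices, the normals and the planes of the faces converge
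uniformly, also at the umbilics, and the cross ratios tend uniformly to $-1$.}

We first reduce the construction of a cmc net to one equation for a real
function on the vertices. Its principal part is the angle defect of
discretely conformal cyclic polygons, as studied by Bobenko, Sechelmann and
Springborn \cite{BSS}. Near an umbilic the solution is modelled on an
orthogonal circle pattern in the sense of Schramm \cite{Sch}, of the kind
which Agafonov and Bobenko \cite{AB} used for the discrete power function. We
then prove the approximation theorem. The continuum limit involves two
functions: the conformal factor, and a field which alternates in sign from
vertex to vertex and has a source at every umbilic.

The last section supplies smooth surfaces which satisfy the hypotheses of the
approximation theorem. Since we need to know their Jacobi fields we give the
construction in full. Its tools --- balancing, catenoidal necks, weighted
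estimates and closing up by long Delaunay pieces --- come from
\cite{Ka1,KKS,MP,JP}, and the equilibrium of a cluster of necks is of the
type used by Traizet \cite{Tr}. The configuration, in which all tubes are
parallel, appears to be new, and it includes genus two. (Trinoids with ends
of both signs, which correspond to one half of that surface, are constructed
in \cite{SKKR}.)

We use isothermic nets with factorizing cross ratios, the general notion of
\cite{BP1} mentioned in \cite{HHP}. We do not obtain nets with all cross
ratios exactly $-1$.\footnote{A given mesh would then have one real parameter,
whereas our examples have four closing conditions. So we do not expect exact
cross ratios $-1$ for them, but this is only a count.}

Our first aim is
\section{A discrete Gauss equation}
for cmc nets. By a {\em mesh} on an oriented surface we mean a decomposition
into quadrilaterals with nonzero real labels $\alpha_{ij}$ on the edges, such
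that opposite edges of a face have equal labels and adjacent edges have labels
of opposite sign. Edges with $\alpha>0$ are called horizontal, the others
vertical. The vertices of a face are numbered $1,2,3,4$ counterclockwise, with
$12$ horizontal.

\Statement{Definition (Discrete cmc net)}{A map $F$ from the vertices of a
mesh to $\R^3$ is \df{isothermic} if the vertices of each face are concircular
with cross ratio
$$(F_1-F_2)(F_2-F_3)^{-1}(F_3-F_4)(F_4-F_1)^{-1}=\alpha_{12}/\alpha_{23}.$$
It has \df{constant mean curvature} $1$ if there are unit vectors $N_i$ such
that $F^p=F+N$ is its Christoffel transform:
\begin{equation}\label{dual}
F^p_j-F^p_i=\alpha_{ij}\,\frac{F_j-F_i}{|F_j-F_i|^2}.
\end{equation}
It is \df{immersed} if its faces are convex quadrilaterals which form a
locally embedded polyhedral surface.}

Given a real function $\omega$ on the vertices, put
$$\ell_{ij}=\sqrt{|\alpha_{ij}|}\,e^{\omega_i+\omega_j},\qquad
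s_{ij}=\tfrac12\bigl(\ell_{ij}-\alpha_{ij}/\ell_{ij}\bigr).$$
Thus $s_{ij}/\sqrt{|\alpha_{ij}|}$ is $\sinh(\omega_i+\omega_j)$ on horizontal
edges and $\cosh(\omega_i+\omega_j)$ on vertical ones. On a face write
$$\delta\omega=(v_1,v_2)=(\omega_3-\omega_1,\ \omega_4-\omega_2),\qquad
\rho=\sqrt{|\alpha_{12}/\alpha_{23}|}.$$
By the cosine rule the convex cyclic quadrilateral with sides $\ell_{ij}$ has
angles $\theta_{1,3}=\frac\pi2\pm J_1$ and $\theta_{2,4}=\frac\pi2\pm J_2$,
where
\begin{equation}\label{J}
\begin{aligned}
\sin J_1&=\frac{\rho\sinh(v_1+v_2)+\rho^{-1}\sinh(v_1-v_2)}{2\cosh v_1},\\
\sin J_2&=\frac{\rho\sinh(v_1+v_2)-\rho^{-1}\sinh(v_1-v_2)}{2\cosh v_2}.
\end{aligned}
\end{equation}
It exists whenever the right hand sides lie in $(-1,1)$. Let $T_{ij}$ be the
unit vector along the edge from $i$ to $j$. We call $\omega$ {\em admissible}
if all these quadrilaterals exist and if at every corner $i$, with neighbours
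$j,k$, there is a unit vector $N_i$ strictly on the positive side of the face
with $\langle N_i,T_{ij}\rangle=s_{ij}$ and $\langle N_i,T_{ik}\rangle=s_{ik}$.
The projection of the corner to $N_i^\perp$ then has the angle
$\tilde\theta_i\in(0,\pi)$ given by
\begin{equation}\label{proj}
\cos\tilde\theta_i=\frac{\cos\theta_i-s_{ij}s_{ik}}
{\sqrt{(1-s_{ij}^2)(1-s_{ik}^2)}}.
\end{equation}

\Statement{The Gauss lemma}{Let $\omega$ be an admissible function on a mesh
of a simply connected surface without boundary, and suppose that at every
vertex
\begin{equation}\label{gauss}
E_i(\omega):=2\pi-\sum_{\text{faces at }i}\tilde\theta_i=0.
\end{equation}
Then there is an immersed net $(F,N)$ of constant mean curvature $1$ whose
faces and normals are the ones just described. It is unique up to a proper
motion. Every automorphism of the mesh which preserves $\alpha$ and $\omega$
is induced by a unique isometry of $\R^3$.}

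To prove this, consider a single face. Its cross ratio is
$-\ell_{12}\ell_{34}/(\ell_{23}\ell_{41})=\alpha_{12}/\alpha_{23}$. If we
write its edges as complex numbers $a,b,c,d$ of sum zero, then
$$\alpha_{12}\Bigl(\frac1a+\frac1c\Bigr)+\alpha_{23}\Bigl(\frac1b+\frac1d\Bigr)
=(a+c)\Bigl(\frac{\alpha_{12}}{ac}-\frac{\alpha_{23}}{bd}\Bigr)=0.$$
Hence $\sum s_{ij}T_{ij}=0$ around the face. Now reflect $N_1$ successively in
the planes $T_{ij}^\perp$. Opposite angles of the face add up to $\pi$, so we
return to $N_1$ after four steps. The steps have the form $-2s'_{ij}T_{ij}$,
with $s'_{12}=s_{12}$ and $s'_{41}=s_{41}$. Since they also sum to zero and
$T_{23},T_{34}$ are independent, $s'=s$ on all four edges. So the reflected
vectors are the $N_i$, and
\begin{equation}\label{dN}
N_j-N_i=-2s_{ij}T_{ij},
\end{equation}
which is (\ref{dual}).

An edge with the normals at its ends is determined up to a unique proper
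motion by $\ell_{ij}$ and $s_{ij}$. Thus adjacent faces can be put together in
exactly one way. Going around the vertex $i$ produces the rotation about $N_i$
through $\sum\tilde\theta_i=2\pi$. Therefore the faces fit together globally,
and the star of each vertex projects injectively to $N_i^\perp$. The last
assertion follows from uniqueness, applied to the mirror image of the net if
the automorphism reverses orientation. The lemma is proved.

On a closed surface we will use (\ref{gauss}) in weak form. If $d_i$ is the
degree of the vertex $i$ and $Q$ runs over the faces, then
\begin{equation}\label{weak}
\langle E(\omega),\psi\rangle=\sum_Q J(\delta\omega)\cdot\delta\psi
+\sum_i\Bigl(2\pi-\frac{\pi d_i}2\Bigr)\psi_i
-\sum_Q\sum_{i\in Q}(\tilde\theta_i-\theta_i)\psi_i.
\end{equation}
From (\ref{J}) we read off that $J(0)=0$ and that $J'(0)$ is symmetric, with
\begin{equation}\label{J0}
J'(0)v\cdot v=\tfrac12\bigl(\rho(v_1+v_2)^2+\rho^{-1}(v_1-v_2)^2\bigr).
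\end{equation}
For $\rho=1$, with $\gd=\arcsin\circ\tanh$, we also have
\begin{equation}\label{kite}
J(v_1,0)=(\gd v_1,0),\qquad
J'(v_1,0)=\operatorname{diag}(1/\cosh v_1,\ \cosh v_1),
\end{equation}
and likewise with the two diagonals exchanged. By (\ref{proj}), as long as
$\theta_i$ stays away from $0$ and $\pi$,
\begin{equation}\label{lower}
\tilde\theta_i-\theta_i=\frac{s_{ij}s_{ik}
-\frac12(s_{ij}^2+s_{ik}^2)\cos\theta_i}{\sin\theta_i}+O(|s|^4).
\end{equation}

The second sum in (\ref{weak}) does not become small when the mesh is refined.
We therefore need a model for the solution near
\section{Umbilics}
of a smooth surface $f$ with unit normal $\nu$ and constant mean curvature
$1$. Away from the umbilics there are conformal curvature line coordinates,
unique up to signs and translations, in which
$|df|^2=e^{2u}(dx^2+dy^2)$ and
\begin{equation}\label{smooth}
(f+\nu)_x=e^{-2u}f_x,\qquad(f+\nu)_y=-e^{-2u}f_y,\qquad
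\Delta u+2\sinh2u=0.
\end{equation}
The linearization $\Delta+4\cosh2u$ of the last equation is $e^{2u}$ times the
Jacobi operator of $f$. The Hopf differential is a constant multiple of
$(dx+i\,dy)^2$. At a zero of order $k$ the flat metric $dx^2+dy^2$ has a cone
point made of $d=2k+4$ quadrants. If $r$ is the flat distance from this point,
then
$$u-\mu\log r\ \text{ is smooth on the surface},\qquad\mu=4/d-1\in(-1,0).$$
The flat gradient of a smooth function is $O(r^\mu)$ there.

Consider the infinite cone made of $d$ quadrants and tiled by unit squares.
Colour its vertices black and white like a checkerboard, with the apex white.
The white vertices and white diagonals form a graph. A {\em flow} is an
antisymmetric function on its oriented edges, and $dh$ denotes the flow of
differences of a function $h$. Put $h^0=\mu\log\max(r,1)$.

\Statement{The Cone lemma}{There is a flow $v$, tending to zero at infinity,
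such that the outflow of $\gd v$ is $2\pi-\pi d/2$ at the apex and zero at all
other white vertices. Moreover, there are finitely supported functions $k_m$,
invariant under the symmetries of the cone, with
$$\|d(h^0+k_m)-v\|_{\ell^2}\longrightarrow0\qquad(m\to\infty).$$}

The proof is a version of the variational principle for circle patterns
\cite{BS}. To an oriented white diagonal assign $\mu$ times the signed angle
under which the black diagonal, obtained from it by a positive quarter turn,
is seen from the apex. This flow $j^0$ has the required outflows, since
$\mu\pi d/2=2\pi-\pi d/2$, and it satisfies $|j^0|\leq|\mu|\pi/2<\pi/2$. The
polar angle is conjugate to $\log r$, so
$\gd^{-1}j^0-dh^0=O(r^{-2})$ lies in $\ell^2$.

Let $\Lambda$ be a primitive of $\gd^{-1}$. It is finite on
$[-\frac\pi2,\frac\pi2]$ and has $\Lambda''\geq1$; put $\Lambda=\infty$
outside this interval. On the space $\mathcal Z$ of divergence free $\ell^2$
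flows consider
$$I(z)=\sum_{\text{edges}}\bigl(\Lambda(j^0+z)-\Lambda(j^0)-z\,dh^0\bigr)
\geq\tfrac12\|z\|^2-C\|z\|.$$
This functional is strictly convex and lower semicontinuous, so it has a
unique minimizer $z$. Only finitely many values of $j=j^0+z$ are near
$\pm\frac\pi2$. None equals $\pm\frac\pi2$, because $I((1-t)z)$ would then
have derivative $-\infty$ at $t=0^+$. Hence $I$ is differentiable at $z$. For
$v=\gd^{-1}j$ it follows that $v-dh^0$ lies in $\mathcal Z^\perp$, which is
the $\ell^2$ closure of the differentials of finitely supported functions. By
uniqueness $v$ is symmetric, so these functions may be averaged over the
symmetries. This proves the lemma.

With this model at hand we turn to
\section{The approximation of closed surfaces}
by closed nets. Let $f:M\to\R^3$ be a closed connected immersed surface of
constant mean curvature $1$ and genus at least two.

\Statement{Definition (Regular reflection surface)}{We call $f$ a
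\df{reflection surface} if a finite group $G$ of isometries of $\R^3$ acts on
$M$, compatibly with $f$ and $\nu$, and has as fundamental domain a disc $P$
with $n$ sides, each fixed by the reflection in a plane, its \df{mirror}. We
call $f$ \df{regular} if, in addition:
\begin{enumerate}
\item[\rm(A)] it has no nonzero $G$-invariant Jacobi field;
\item[\rm(B)] the curvature lines in $P$ which issue from umbilics cut $P$
into finitely many rectangles, and there are $2n-6$ \df{bands} in all, a band
being one of the strips into which $P$ is cut by the lines of one family;
\item[\rm(C)] some closed side $S$ of $P$ contains no umbilic.
\end{enumerate}}

The sides of $P$ consist of curvature lines, and consecutive mirrors meet at
angles $\pi/k$ with integers $k\geq2$. The number $2n-6$ will turn out to be
the number of closing conditions.

\Statement{The Approximation theorem}{Let $f$ be a regular reflection surface.
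Then there is a sequence of $G$-invariant meshes on $M$, with edges on the
curvature lines of $f$ and with face diameters tending to zero, carrying
$G$-equivariant immersed nets $(F,N)$ of constant mean curvature $1$ such that
$$F-f\to0,\qquad N-\nu\to0$$
uniformly on the vertices. The normals of the faces converge uniformly to
$\nu$, and the cross ratios converge uniformly to $-1$.}

The proof occupies this section. We deform $f$ with the widths of the bands as
parameters, solve (\ref{gauss}) for all values of the parameters, and finally
choose the values for which the net closes.

Let $p^0\in\R^{2n-6}$ list the widths of the bands in the flat metric. For $p$
near $p^0$, rectangles with sides $p_j$ fit together to form a flat surface
$M_p$ with an action of $G$. Fix a small tolerance $\kappa>0$. Choose
$\eps_0>0$ and $p^*$ close to $p^0$ such that the width of the band along $S$
lies in $\eps_0(\Z+\frac12)$ and all other widths lie in $\eps_0\Z$. If $\eps$
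is $\eps_0$ divided by an odd integer, then $M_{p^*}$ has a $G$-invariant
tiling by squares of side $\eps$. The umbilics are vertices, and $S$ runs
along the middle of a row of squares.

Choose diffeomorphisms $[0,p^*_j]\to[0,p_j]$, smooth in $p$, whose derivatives
are within $\kappa$ of $1$ and equal to $1$ near the ends. Their products
identify all the $M_p$ with $M_{p^*}$, and hence with $M$, isometrically near
the umbilics. In the flat coordinates $(\xi,\eta)$ of $M_{p^*}$ those of $M_p$
are functions $x(\xi)$ and $y(\eta)$. We label each edge of the tiling by
plus or minus the square of its length in $M_p$. On a face we then have
$\rho=x'/y'+O(\eps)$; in integrals, $\rho$ will mean $x'/y'$.

By (A) and the implicit function theorem, the equation $\Delta u+2\sinh2u=0$
has a smooth family of $G$-invariant solutions $u=u_p$ on $M_p$ with the same
logarithmic singularities. Here $p$ ranges over a small closed ball $B$ about
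$p^0$, on which (A) persists. By Bonnet's theorem we obtain cmc immersions
$f_p$ of the universal cover $\tilde M$. They are equivariant under the group
$\tilde G$ of all lifts of elements of $G$, which is generated by the
reflections in the sides of a lift of $P$. So $f_p$ has $n$ mirrors, and
consecutive ones meet at the same angles as for $f$.

Let $\mathcal M$ be the space of $n$-tuples of oriented planes near the mirrors
of $f$ with these consecutive angles, modulo proper motions. Let
$\Phi(p)\in\mathcal M$ be given by the mirrors of $f_p$.

\Statement{The Mirror lemma}{$\mathcal M$ is a manifold of dimension $2n-6$,
and $\Phi$ is a local diffeomorphism at $p^0$.}

The normals $m_i$ of the mirrors span $\R^3$, since a translation parallel to
all mirrors would contradict (A). A linear relation among the differentials of
the functions $\langle m_i,m_{i+1}\rangle$ says that
$\lambda_{i-1}m_{i-1}+\lambda_im_{i+1}$ is parallel to $m_i$ for all $i$. If
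one $\lambda_i$ vanishes they all do, and if none vanishes the $m_i$ are
coplanar. So the $n$ angle conditions are independent. The proper motions act
freely and properly, which gives the dimension $3n-n-6$.

Suppose $d\Phi(\dot p)=0$. After composing $f_p$ with motions we may assume
that the mirrors are stationary to first order. Then $\dot f$ is an
equivariant vector field along $f$. Its normal part is an invariant Jacobi
field and vanishes. Thus $\dot f=df(X)$ for a smooth vector field $X$ tangent
to the sides of $P$, and the variation of $dx$ is the Lie derivative
$d(dx(X))$. Hence $dx(X)$ is constant along each line $\xi=\text{const}$, and
its increment across a band of such lines is the corresponding $\dot p_j$. But
$dx(X)$ vanishes on such a line if the line runs along a side or meets an
umbilic. The same applies to $dy$. So $\dot p=0$, and the lemma follows.

\medskip
We now prepare the solution of (\ref{gauss}). For $G$-invariant functions on
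the vertices we use the norm
$$\|\psi\|^2=\sum_Q|\delta\psi|^2+\eps^2\sum_i\psi_i^2,$$
and we measure $E(\omega)$ in the dual norm. Note that
$|\delta\psi|\leq\|\psi\|$ on each single face.

This norm does not compare the values at the two ends of an edge. Its limit
space therefore lives on the double cover $\hat M\to M$ whose points are
points of $M$ together with a local checkerboard colouring of the vertices.
This cover may be disconnected. It is the same for all our $\eps$, and $G$
acts on it. Let $\iota$ exchange the sheets, and write
$\psi_\pm=\psi\pm\psi\circ\iota$ for a function on $\hat M$.

Every vertex of $M$ has exactly one white lift. We regard a function on the
vertices as a function on these lifts, assign to each black vertex the mean of
its neighbours, and interpolate linearly on the triangles cut off by the white
diagonals. The $H^1(\hat M)$ norm of the result is comparable to $\|\psi\|$,
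uniformly in $\eps$. So a bounded sequence has a subsequence which converges
weakly in $H^1$ and strongly in every $L^q$, $q<\infty$. By Trudinger's
inequality, $\eps^2\sum e^{\lambda|\psi_i|}$ is bounded on bounded sets for
every $\lambda$.

Let $\psi_\eps$ converge weakly to $\psi$. Let $\phi$ be smooth on $\hat M$
with support away from the umbilics, and evaluate it at the white lifts. Then
\begin{equation}\label{limit}
\sum_QJ'(0)\,\delta\phi\cdot\delta\psi_\eps\ \longrightarrow\
\frac12\int_M\nabla\phi_+\cdot\nabla\psi_+\,dx\,dy
+\frac12\mathcal B(\phi_-,\psi_-),
\end{equation}
where
$$\mathcal B(a,b)=\int_M(\rho\,a_\xi b_\xi+\rho^{-1}a_\eta b_\eta)\,
d\xi\,d\eta.$$
To see this, fix a colouring in a chart. On the faces whose first vertex is
white, $\delta\phi=(v_1,v_2)$ satisfies
$$v_1+v_2=\eps(\partial_\eta\phi_++\partial_\xi\phi_-),\qquad
v_1-v_2=\eps(\partial_\xi\phi_++\partial_\eta\phi_-)$$
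up to $O(\eps^2)$. On the other faces the sign of $\phi_-$ is reversed.
Summation by parts shows that the same expressions give the weak limits of
$\delta\psi_\eps/\eps$ on each of the two classes of faces. When they are
inserted in (\ref{J0}) the mixed terms of the two classes cancel, and
(\ref{limit}) remains.

The reflection in $S$ exchanges the colours. So a $G$-invariant function on
$\hat M$ which is odd under $\iota$ vanishes over $S$, and $\mathcal B$ is
coercive on such functions.\footnote{The half row along $S$ is not a mere
convenience. Splitting each $\tilde\theta_i$ at the projection of the face
normal and using the reflections in the edges gives
$\tilde\theta_1+\tilde\theta_3=\tilde\theta_2+\tilde\theta_4$. So on a closed
bipartite mesh (\ref{gauss}) is solvable only if there are as many black as
white vertices, as in Steinitz' obstruction to inscribing a polyhedron in a
sphere.} By the Lax--Milgram theorem there is a unique odd invariant function
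$c$ with
$$(\rho c_\xi)_\xi+(\rho^{-1}c_\eta)_\eta=0$$
off the umbilics, such that $c-\mu\log r$ is bounded and harmonic near the
white lift of each umbilic.

Our approximate solution $\omega^0$ is $\frac12(u+c)$, evaluated at the white
lifts, with one modification. Near an umbilic, coloured white, this function
equals $\mu\log r+\omega^{\rm reg}$ on the white vertices and
$\omega^{\rm reg}$ on the black ones, where $\omega^{\rm reg}$ is smooth on
$\hat M$. We replace $\mu\log r$ by $\mu\log\eps+h^0+k_m$, with $h^0$ and
$k_m$ taken from the cone lemma. We let $m=m(\eps)$ tend to infinity so slowly
that $\exp\sup|k_m|$ and the radius of the support of $k_m$ are
$O(|\log\eps|)$.

\Statement{The Existence lemma}{For small $\eps$ and all $p\in B$, equation
(\ref{gauss}) has an admissible $G$-invariant solution $\omega$ which depends
continuously on $p$. As $\eps\to0$ we have $\|\omega-\omega^0\|\to0$,
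uniformly in $p$.}

This follows from Newton's method once we have three estimates. In the
arguments with sequences, $p$ may vary with $\eps$ and can be assumed to
converge; this gives the uniformity.

{\em First, $E$ has uniformly bounded first and second derivatives on a ball
of fixed radius about $\omega^0$.} On every face $\delta\omega^0$ is uniformly
close either to $0$ or, where $\rho=1$, to a bounded part of a coordinate
axis. By (\ref{J0}) and (\ref{kite}), on a small ball about $\omega^0$ the
angles stay away from $0$ and $\pi$, the derivatives of $J$ are bounded, and
$J'$ is uniformly positive. Since $\ell^2\subset\ell^\infty$, this bounds the
derivatives of the first sum in (\ref{weak}).

Choose $q>1$ with $q|\mu|<1$ at all umbilics. H\"older's and Trudinger's
inequalities give, on the whole ball,
\begin{equation}\label{exp}
\eps^2\sum_{\text{edges}}e^{2q|\omega_i+\omega_j|}\leq C.
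\end{equation}
In particular all $\ell_{ij}$ and $s_{ij}$ are $O(\eps^{1-1/q})$, so $\omega$
is admissible. The difference $\tilde\theta_i-\theta_i$ and its first two
derivatives with respect to $\omega$ are
$O(\eps^2e^{2|\omega_1+\omega_2|})$. So (\ref{exp}) and the embedding of $H^1$
in all Lebesgue spaces of finite exponent bound the last sum in (\ref{weak})
and its derivatives. They also show that a small neighbourhood of the umbilics
contributes uniformly little to these terms.

{\em Second, $E(\omega^0)\to0$.} It suffices to show that
$\langle E(\omega^0),\psi_\eps\rangle\to0$ whenever $\psi_\eps$ converges
weakly to some $\psi$. By (\ref{lower}), the last sum in (\ref{weak}) tends to
$\int\sinh2u\;\psi_+\,dx\,dy$. With a fixed cutoff function we split
$\psi_\eps$ into a part supported away from the umbilics and a part supported
near them, where $\rho=1$.

On the support of the first part $\delta\omega^0=O(\eps)$. By (\ref{limit})
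the limit of (\ref{weak}) is
\begin{equation}\label{zero}
\frac12\int_M(\nabla u\cdot\nabla\psi_+-2\sinh2u\;\psi_+)\,dx\,dy
+\frac12\mathcal B(c,\psi_-)=0.
\end{equation}
For the second part we list the white diagonal of each face first. By the cone
lemma and (\ref{kite}), the term of the umbilic in (\ref{weak}) equals
$-\sum_QJ(v,0)\cdot\delta\psi_\eps$. Furthermore,
$$J(\delta\omega^0)-J(v,0)-\delta\omega^{\rm reg}\to0\quad\text{in }\ell^2.$$
Indeed, $\delta\omega^0-(v,0)-\delta\omega^{\rm reg}\to0$ in $\ell^2$ by
construction. The differences $\delta\omega^{\rm reg}$ are bounded in $\ell^2$
and tend to zero uniformly, and $J'(v,0)$ is arbitrarily close to the identity
outside a finite set of faces. Since $\nabla\omega^{\rm reg}=O(r^\mu)$ is
square integrable, (\ref{limit}) extends to $\phi=\omega^{\rm reg}$. The limit
of (\ref{weak}) is therefore the left hand side of (\ref{zero}) with the
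logarithms removed from $\nabla u$ and $\nabla c$. This vanishes too, because
the regular parts satisfy their equations weakly across the umbilic.

{\em Third, $E'(\omega^0)$ has a uniformly bounded inverse.} Otherwise there
are $\psi_\eps$ of norm one with $E'(\omega^0)\psi_\eps\to0$ which converge
weakly to some $\psi$. Testing with $\phi$ as in (\ref{limit}) and using
(\ref{lower}), we find
$$\int_M(\nabla\phi_+\cdot\nabla\psi_+-4\cosh2u\;\phi_+\psi_+)\,dx\,dy
+\mathcal B(\phi_-,\psi_-)=0.$$
Points have zero capacity, so this holds for all $\phi\in H^1$. Then
$\psi_+=0$ by (A), and $\psi_-=0$ by the coercivity of $\mathcal B$. Hence
$\psi_\eps\to0$ in all Lebesgue spaces of finite exponent. Testing with
$\psi_\eps$ itself and using the positivity of $J'$ now gives
$\sum|\delta\psi_\eps|^2\to0$, a contradiction.

These estimates yield a solution which is unique in a ball of fixed radius
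about $\omega^0$, and hence continuous in $p$. The existence lemma is proved.

\medskip
By the Gauss lemma the solution defines a $\tilde G$-equivariant immersed cmc
net $(F,N)$ on $\tilde M$. We extend $F$ and $N$ piecewise linearly.

\Statement{The Convergence lemma}{After suitable proper motions, $F$ and $N$
converge to $f_p$ and its normal, uniformly on compact subsets of $\tilde M$
and uniformly in $p$.}

By (\ref{dN}) and (\ref{exp}), the gradients of $F$ and $N$ are locally
bounded in $L^{2q}$, and $2q>2$. So after translations every sequence has a
locally uniformly convergent subsequence. We have to identify its limit
$(F^\infty,N^\infty)$.

On a coordinate disc away from the umbilics, attach to each face the oriented
orthonormal frame given by $T_{12}$ and the normal of the face. The frames of
adjacent faces differ by at most a constant times the values of
$|\delta\omega|$ and $|s_{ij}|$ on the two faces. These are bounded in
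$\ell^2$. So a subsequence of the frames converges in $L^2$ to a map
$R=(R_1,R_2,R_3)$ into $SO(3)$ of class $H^1$. As $\omega_i+\omega_j\to u$ in
measure and the angles tend to $\frac\pi2$,
$$F^\infty_x=e^uR_1,\qquad F^\infty_y=e^uR_2,\qquad N^\infty=R_3,$$
$$N^\infty_x=-2\sinh u\;R_1,\qquad N^\infty_y=-2\cosh u\;R_2.$$
These equations, together with $(e^uR_1)_y=(e^uR_2)_x$, determine $R^{-1}dR$.
The frame of $f_p$ satisfies them as well, by (\ref{smooth}). So the limit is
congruent to $f_p$ on each such disc. By connectedness and continuity it is
congruent to $f_p$ on all of $\tilde M$, which proves the lemma.

\medskip
It remains to close the net. Each generating reflection of $\tilde G$ acts on
the net by an involution of $\R^3$. For small $\eps$ this involution is close
to the reflection in a plane, so it is such a reflection. The product of two
consecutive ones has order dividing the corresponding integer $k$, and is
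close to a rotation through $2\pi/k$. So the two planes meet at exactly the
angle $\pi/k$.

The mirrors of the nets thus define continuous maps
$\Phi_\eps:B\to\mathcal M$ which converge uniformly to $\Phi$. We apply
Brouwer's theorem to
$$p\longmapsto p^0+p-\Phi^{-1}(\Phi_\eps(p))$$
on a small ball about $p^0$. It gives $p_\eps\to p^0$ with
$\Phi_\eps(p_\eps)=\Phi(p^0)$. After a motion, the net for $p_\eps$ has exactly
the mirrors of $f$. Then $\tilde G$ acts on it by the same isometries as on
$f$. In particular $\pi_1(M)$ acts trivially, and the net descends to $M$.

Any limit of these nets is congruent to $f$ and has the same oriented mirrors,
so it equals $f$. The normals of the faces differ from the $N_i$ by
$O(\max|s_{ij}|)$, which tends to zero. The cross ratios are $-1+O(\kappa)$.
A diagonal sequence with $\kappa\to0$ now gives the approximation theorem.

To deduce the Main Theorem we need
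\section{Regular reflection surfaces of every genus}
$g\geq2$. They will consist of two spheres joined by one nodoid and by $g$
unduloids parallel to it.

\Statement{Theorem}{For every $g\geq2$ there are regular reflection surfaces
of genus $g$ and of arbitrarily large area.}

We construct the lower half of the surface, beginning with an approximation.
Write $\R^3=\C\times\R$, let $\tau>0$ be small, and put $\sigma=\sqrt\tau$. On
the north pole of a unit {\em base sphere} we place $g+1$ vertical chains of
unit spheres, with axes through the points $z_j$ and with weights $t_j$:
$$z_0=0,\quad t_0=-g\tau;\qquad z_j=\sigma\varrho\,e^{2\pi ij/g},\quad
t_j=\tau\quad(1\leq j\leq g),$$
where $\varrho^2=(g+1)/2$. The central chain has $n_0$ spheres and each of the
others has $n_1$. Of the last sphere of a chain we keep only the lower half.
Constants will be independent of $\tau,n_0,n_1$.

Consecutive spheres of the $j$-th chain, starting with the base sphere, are
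joined by necks of weight $t_j$ as follows. Near a pole we replace the graph
$\pm\sqrt{1-|z|^2}$ by
$$\pm\Bigl(\sqrt{1-|z|^2}-\chi(|z|)\sum t\log|z-z_*|\Bigr).$$
Here $z$ is measured from the axis of the sphere, the sum runs over the necks
at this pole, with axes $z_*$ and weights $t$, and $\chi$ drops from $1$ to
$0$ on $[\frac14,\frac12]$. On the base sphere, with $z=\sigma\zeta$, the
height is $1+\tau U(\zeta)+O(|z|^4)$, where
$$U=-\tfrac12|\zeta|^2+g\log|\zeta|-\log|\zeta^g-\varrho^g|.$$
The gradient of the regular part of $U$ vanishes at $0$ by symmetry. At
$\zeta=\varrho$ it is
\begin{equation}\label{balance}
-\varrho+\frac{g+1}{2\varrho},
\end{equation}
which vanishes by the choice of $\varrho$. So at distance $r\ll\sigma$ from
the axis of any neck, the two adjoining sheets have heights
$\text{const}\mp t\log r+O(r^2+\sigma^3r)$. Over
$\tau^{3/4}\leq r\leq2\tau^{3/4}$ we interpolate to the half catenoids
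$\text{const}\mp t\operatorname{arcosh}(r/|t|)$. We shift the spheres
vertically so that the two halves of each catenoid fit together.

The result is an immersion $X_0$ of a sphere with $g+1$ holes, symmetric under
the dihedral group $D_g$. In this section $\nu$ denotes its unit normal,
pointing inward on all spheres. On the necks and the polar caps let $r$ be the
distance to the axis of the nearest adjoining neck, cut off at $\frac14$, and
put $r=\frac14$ elsewhere. The surface has bounded geometry at the scale $r$.
Let $|w|_{k,\gamma}$ be the supremum of $r^{-\gamma}$ times the
$C^{k,1/2}$ norm of $w$ on discs of radius $r/10$, rescaled to unit size.

We have $H-1=O(1)$ for $r\leq2\tau^{3/4}$. Elsewhere $H-1=O(\tau+\tau^3/r^4)$,
because the logarithms are harmonic and the nonlinear part of the mean
curvature of a graph is of third order. The rescaled derivatives obey the same
bounds, so
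\begin{equation}\label{error}
|H(X_0)-1|_{0,-1/2}\leq C\sigma^{3/4}.
\end{equation}

We will allow the spheres and necks to move against each other. Mark the
{\em large annuli} $\frac12<|z|<\frac23$ about all poles which carry necks. On
the base sphere mark also a {\em small annulus} about each of
$z_1,\dots,z_g$, with radii fixed small multiples of $\sigma$. The complement
of the annuli has one component for each sphere and one for each neck; we call
these the {\em pieces}. We look for
$$X=X_0+w\nu+Y.$$
The function $w$ satisfies the Neumann condition on the boundary. The map $Y$
into $\R^3$ is constant on each piece and zero on that of the base sphere.
Across an annulus $A$ it changes by a vector $a_A$, following a radial cutoff
function. Each boundary curve of $X$ then lies in a horizontal plane, which
$X$ meets orthogonally.

The {\em force} through a closed curve is $\mathcal F=\oint(\nu_X+X)\times dX$,
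where $\nu_X$ is the normal of $X$. It is invariant under translations, and
\begin{equation}\label{stokes}
d\bigl((\nu_X+X)\times dX\bigr)=2(1-H)\,\nu_X\,dA.
\end{equation}
We orient the waist of each neck so that $\nu\times dX_0$ is the conormal
pointing along the chain away from the base sphere. Its force for $X_0$ is
$2\pi te_3+O(\tau^2)$. On each piece $K$ fix a rotationally symmetric bump
function $\beta_K\geq0$, supported near the equator for a sphere and in
$r\leq2|t|$ for a neck. We solve
\begin{equation}\label{system}
\begin{aligned}
H(X)-1-\sum_{\text{spheres }K}\beta_K\langle b_K,\nu\rangle&=0,\\
\tau^{-3/2}\bigl(\mathcal F_K(X)-2\pi te_3\bigr)&=0\quad\text{for each neck }K,\\
\tau^{-7/2}\int\beta_Kw\nu\,dA&=0\quad\text{for each neck }K,\\
\int\beta_Kw\nu\,dA&=0\quad\text{for each sphere }K,
\end{aligned}
\end{equation}
for $D_g$-equivariant unknowns $(w,a,b)$, with $dA$ taken on $X_0$. On the
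terminal hemispheres $b_K$ is horizontal and only the horizontal part of the
last equation is imposed.

The norm of $(w,a,b)$ is the supremum of $|w|_{2,3/2}$, of the $|b_K|$, of
$|a_A|$ over the large annuli, and of
$$\sigma^{-1/2}|a_A^{\rm hor}|+\sigma^{-3/2}|a_A^{\rm ver}|$$
over the small annuli. The first equation is measured by
$|\cdot|_{0,-1/2}$ and the others by their supremum.

\Statement{The Linear lemma}{For small $\tau$ the linearization of
(\ref{system}) at zero has a uniformly bounded inverse. On a single chain which
is infinite in both directions, with no symmetry imposed, the linearization is
uniformly bounded below.}

Each neck has one annulus before it and one after it. So the unknown vectors
and the vector equations form isomorphic representations of $D_g$, and the
operator has index zero. It suffices to prove the lower bound. If this fails,
there are data of norm one, with $\tau\to0$, whose images tend to zero. We pass
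to limits at each scale.

{\em On a sphere $K$} the function $w+\langle Y-Y|_K,\nu\rangle$ converges to a
bounded solution $W$ of $\frac12(\Delta+2)W=\beta_K\langle b_K,\nu\rangle$. It
extends over the poles; a hemisphere is doubled by reflection. Pairing with
$\langle b_K,\nu\rangle$ gives $b_K=0$. So $W$ is the normal part of a
translation, and $W=0$ by the last equation in (\ref{system}). Near a pole we
then have $\langle a_A,\nu\rangle=O(r^{3/2})$, which forces $a_A=0$, and so
$w=0$. This holds for every sequence of spheres. Hence the $b_K$, and the
$a_A$ of the large annuli, tend to zero uniformly.

{\em At the scale $\sigma$ on the base sphere}, subtract from $Y$ its value on
the first central neck. Then $\sigma^{-3/2}(w+\langle Y,\nu\rangle)$ converges
to a harmonic function $W(\zeta)$ off the $g+1$ singular points of $U$, which
is $O(|\zeta|^{3/2})$ at $0$ and at infinity. By symmetry the vector $a_A$ of a
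small annulus has only a radial and a vertical component. Let $a'$ and $a''$
be their rescaled limits, and let $\partial_1$ be the derivative along the
real axis. Near $\zeta=\varrho$,
$$W=a'\partial_1U-a''+O(|\zeta-\varrho|^{3/2}).$$
Therefore $W+a'\partial_\varrho U$ is harmonic on the whole plane. It is affine
by its growth, and constant by its rotational symmetry. It follows that the
gradient of $a'(\partial_1+\partial_\varrho)U$ vanishes at $\zeta=\varrho$.
But this gradient is $a'$ times the derivative of (\ref{balance}) with respect
to $\varrho$, which is $-2$. So $a'=0$. Then $W$ is constant, hence zero, and
$a''=0$ and $w=0$ in the limit.

By Schauder's estimates there must now be points at which $r^{-3/2}|w|$ stays
away from zero. We rescale by the value of $r$ there. The two cases above are
excluded, so the limit surface is a punctured plane or a catenoid.

{\em On the punctured plane} a harmonic function bounded by $|z|^{3/2}$
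vanishes. {\em On the catenoid} the Jacobi equation is
$w_{ss}+w_{\varphi\varphi}+2w/\cosh^2s=0$, with $r=\cosh s$. Its Fourier modes
of order $k\geq2$ are spanned by $(k\mp\tanh s)e^{\pm ks}$, and every nonzero
combination grows at least like $r^2$ at one end. The remaining six solutions
come from the translations, the dilation and the two rotations of the axis.
The last three change the force in independent directions and are excluded by
the second equation in (\ref{system}). The translations are excluded by the
third. So this limit vanishes too, and the contradiction proves the lemma.

\medskip
Next we show that the second derivative of (\ref{system}) is
$O(\sigma^{-1/2})$ on a ball whose radius is a small multiple of
$\sigma^{1/2}$. Away from the annuli, $rH$ is a smooth function of
$(w/r,\nabla w,r\nabla^2w)$, and these quantities are $O(r^{1/2})$ for data of
norm one. So the second derivative is bounded there. The same holds on the
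large annuli and for the forces.

On a small annulus, $\sigma H$ is a smooth function of the first and second
$\zeta$-derivatives of $X/\sigma$. It vanishes when their vertical components
do, and these components are $O(\sigma)$ on the ball. Data of norm one change
the horizontal components by $O(\sigma^{-1/2})$ and the vertical ones by
$O(\sigma^{1/2})$. So the second derivative of $\sigma H$ is $O(1)$, which
gives $O(\sigma^{-1/2})$ in the weighted norm.

By (\ref{error}) and Newton's method, (\ref{system}) has a solution of norm
$O(\sigma^{3/4})$, at which its linearization is still invertible. The vectors
$b_K$ vanish. Indeed, the prescribed forces through the waists adjoining a full
sphere cancel, since $\sum t_j=0$, and for a hemisphere the forces through the
waist and the boundary are vertical. So (\ref{stokes}) gives
$\int\beta_K\langle b_K,\nu\rangle\langle b_K,\nu_X\rangle\,dA=0$, and $\nu_X$
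is close to $\nu$. We have obtained an immersion $X_\tau$ of constant mean
curvature $1$ for all small $\tau$ and all $n_0,n_1$.

Let $D(\tau)$ be the height of the boundary plane of the outer chains minus
that of the central chain.

\Statement{The Closing lemma}{There are arbitrarily large $n_0,n_1$ for which
$D$ has a simple zero.}

Fix $\tau$ and let the chains become long. Any limit of portions far from both
ends solves (\ref{system}) on the infinite chain. By the linear lemma and the
bound on the second derivative, that problem has at most one solution of norm
$O(\sigma^{3/4})$. So the limit is invariant under rotations and under the
shift of the chain. It is the Delaunay surface of force $2\pi te_3$, whose
period is
$$L(t)=2\int\frac{(r^2+t)\,dr}{\sqrt{r^2-(r^2+t)^2}}
=2+2t\log\frac1{|t|}+O(t),$$
the integral being taken between the positive roots of the denominator. Hence
the height of a chain, divided by its number of spheres, tends to $L(t)$.

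The quotient $R(\tau)=L(-g\tau)/L(\tau)$ is less than $1$ and tends to $1$ as
$\tau\to0$. Choose a small $\tau_*$ with $R'(\tau_*)\neq0$, and let
$n_0\to\infty$ with $n_1/n_0\to R(\tau_*)$. Then
$$D(\tau)/n_0\longrightarrow L(\tau)\bigl(R(\tau_*)-R(\tau)\bigr).$$
For $\tau$ near $\tau_*$, identify the surfaces $X_0$ by diffeomorphisms which
repeat along each chain. The system (\ref{system}), and hence its solution,
then depends smoothly on $\tau$, with bounds independent of $n_0,n_1$. So
$D/n_0$ is bounded in $C^2$, and the convergence holds in $C^1$. The limit has
a simple zero at $\tau_*$, and the lemma follows.

\medskip
At such a zero we reflect $X_\tau$ in the common boundary plane. This gives a
closed immersed cmc surface $f$ of genus $g$, whose area tends to infinity
with $n_0$. It is a reflection surface for the group $G=D_g\times\Z_2$ of
order $4g$. The fundamental domain $P$ is a pentagon. It has the angle $\pi/g$
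at the south pole of the base sphere, and four right angles at the ends of its
two sides in the horizontal mirror. We check the conditions for regularity.

{\em Conditions (B) and (C).} One side of $P$ runs along the central tube,
crosses the base sphere and continues along an outer tube. At a waist of
weight $t$ its normal curvature is close to $-1/t$, and the other principal
curvature is close to $1/t$. The two tubes have weights of opposite sign, so
there is an umbilic in the interior of this side. Its orbit has $2g$ points.
At each of the two poles, rotational symmetry forces the Hopf differential to
vanish to order at least $g-2$. This accounts for all of its $4g-4$ zeros, so
there are no others and these orders are exact.

Hence the sides in the horizontal mirror are free of umbilics, which is (C).
In the flat metric $P$ has five right angles and one angle $3\pi/2$, and no
interior cone point. So it is an L-shaped hexagon. It consists of three
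rectangles and has $4=2\cdot5-6$ bands, which is (B).

{\em Condition (A).} Let $\psi$ be a $G$-invariant Jacobi field. By
(\ref{stokes}), the change of force which it induces is the same for all
cross sections of a tube. It is vertical, as one sees in the horizontal
mirror. It is the same for the $g$ outer tubes, and its sum over all tubes is
zero. So there is a number $\lambda$ such that the deformation
$$Z=\psi\nu_X-\lambda\,\partial_\tau X_\tau$$
of the lower half preserves $H$ and all forces to first order.

Up to a tangential field we may write $Z=w\nu+Y$, where $Y$ is now allowed to
take any constant values on the pieces, the base sphere included. On each
piece the condition $\int\beta_Kw\nu\,dA=0$ determines this value, because
$\nu_X$ is close to $\nu$. On a hemisphere it determines the horizontal part.
There we take the vertical part to be $-\lambda$ times the velocity of the
boundary plane, so that $w$ satisfies the Neumann condition.

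Tangential fields and translations change neither $H$ nor the forces. So $w$
and the jumps of $Y$, with $b=0$, lie in the kernel of the linearization of
(\ref{system}) at the solution. Thus $w=0$ and $Y$ is constant. Comparing the
hemispheres gives $\lambda D'(\tau)=0$, so $\lambda=0$. Then $Y$ is horizontal
and invariant under $D_g$, so $Y=0$ and $\psi=0$.

This proves the theorem of this section. Together with the approximation
theorem it proves the Main Theorem.

\end{document}
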